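\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Minh}{Minh}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sur}{sur}
\DeclareMathOperator{\spl}{spl}
\DeclareMathOperator{\FL}{FL}
\DeclareMathOperator{\fsig}{s}

\newcommand{\rsig}[3]{\fsig_{#1}(#2 \twoheadrightarrow #3)}
\newcommand{\ssurj}[2]{\fsig_{\mathrm{surj}}(#1 \twoheadrightarrow #2)}
\newcommand{\ssplit}[2]{\fsig_{\mathrm{split}}(#1, #2)}
\newcommand{\asn}[2]{\operatorname{asn}(#1 \twoheadrightarrow #2)}
\newcommand{\ehk}{\operatorname{e}_{HK}}
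\newcommand{\m}{{\mathfrak m}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\q}{{\mathfrak q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[F-splitting signatures and Frobenius limits]{Existence of F-splitting signatures\\ and Frobenius limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the normalized number of direct summands of $F_*^eM$ isomorphic to $N$ converges, for all finitely generated modules $M$ and $N \neq 0$ over an F-finite local ring. This limit goes back to Smith and Van den Bergh. Its existence and the theorem of Smirnov and Tucker on the F-surjective signature are two cases of one theorem on relative surjections, for which we also prove source independence and a positivity criterion. As an application, we obtain a zero--one law for the total mass of these limits, and we show that over a complete strongly F-regular ring the entire normalized decomposition of $F_*^eM$ converges exponentially fast. We also show that Hashimoto's asymptotic surjective number is attained at a stage bounded in terms of the number of generators of the target alone.
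\end{abstract}

\maketitle

\section*{Introduction}

Let $(R,\m,k)$ be an F-finite local ring of characteristic $p>0$, and put $\delta = [k:k^p]p^{\dim R}$. Much of what is known about the singularity of $R$ comes from the way its Frobenius pushforwards decompose. Smith and Van den Bergh \cite{SVdB} initiated the asymptotic study of these decompositions through the limits
\[
\ssplit{M}{N} = \lim_{e\to\infty} \frac{\max\{n \mid N^{\oplus n} \text{ is a direct summand of } F_*^eM\}}{\delta^e}, \tag{$\star$}
\]
now called \emph{F-splitting signatures} or generalized F-signatures. The case $M=N=R$ is the F-signature $\fsig(R)$ of Huneke and Leuschke \cite{HL}, whose positivity characterizes strong F-regularity \cite{AL}.

The limit $(\star)$ has been known to exist in special situations. Tucker \cite{Tucker} proved its existence for $N=R$. When $M$ has finite Frobenius representation type (FFRT), Frobenius acts through a finite matrix, and existence is due to Smith and Van den Bergh and to Yao \cite{SVdB, Yao}; see \cite{Lyle} for recent computations by this method. Rings of invariants of finite groups were treated in \cite{HN, HS}.

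Smirnov and Tucker \cite{ST} record the general case as an open problem and solve a companion problem, in which direct summands are replaced by surjections $F_*^eM \twoheadrightarrow N^{\oplus n}$. Their main theorem states that the resulting limit, the \emph{F-surjective signature} $\ssurj{M}{N}$, always exists, is superadditive in $M$, and over a domain depends only on the rank of $M$. It contains their earlier theorem \cite{STrat} on Sannai's dual F-signature \cite{Sannai}.

We extend that theorem far enough to include $(\star)$. Given a module $T$, call a map $X\to Y$ a \emph{$T$-surjection} if every map $T \to Y$ lifts to $X$, and let $\sur_T(X,N)$ be the largest $n$ for which there is a $T$-surjection $X \to N^{\oplus n}$. For $T=R$ this counts surjections, and for $T=N$ it counts direct summands.

\begin{theorem*}[Theorems~\ref{thm: main}, \ref{thm: uniform}, and \ref{thm: positivity}]
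Let $(R,\m,k)$ be an F-finite local ring and $M,N,T$ be finitely generated $R$-modules with $\Hom_R(T,N)\neq 0$. Then there is a real number $\rsig{T}{M}{N}$ such that
\[
\delta^{-e}\sur_T(F_*^eM,N) = \rsig{T}{M}{N} + O(p^{-e}).
\]
In particular, the limit $(\star)$ exists for all $M$ and all $N \neq 0$. Moreover:
\begin{enumerate}
\item the implied constant is independent of $N$ if $T=N$, and also if $T=R$ and $\dim R\geq 2$;
\item $M \mapsto \rsig{T}{M}{N}$ is superadditive on short exact sequences.
\end{enumerate}
If $R$ is a domain other than a perfect field, then also:
\begin{enumerate}
\setcounter{enumi}{2}
\item $\rsig{T}{M}{N} = \rank(M)\rsig{T}{R}{N}$;
\item $\rsig{T}{R}{N}>0$ if and only if, for each $0\neq c\in R$, every map $T\to N$ is a sum of maps that factor through the endomorphisms $F_*^ec$ of $F_*^eR$, $e \geq 0$.
\end{enumerate}
\end{theorem*}

The existence proofs in \cite{Monsky, Tucker, ST} measure a quotient of $F_*^eM/\m F_*^eM$ and use the right exactness of the tensor product to compare generically isomorphic modules. The multiplicity of a non-free summand $N$ is instead measured by a quotient of $\Hom_R(N,F_*^eM)$, and $\Hom_R(N,-)$ is not right exact. Two observations remove this obstacle. First, the functor being measured is still a \emph{subquotient} of $\Lambda\otimes_R-$ for a module $\Lambda$ of finite length. Second, the comparison can be made using only \emph{endomorphisms}. For an endomorphism of a module of finite length, the kernel and the cokernel have the same length, and so this length can only drop on passing to a subquotient.

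Once each summand has a limiting frequency, one can ask whether these frequencies account for all of $F_*^eM$. Hashimoto and Symonds \cite{HS} formalized this by defining the \emph{Frobenius limit} $\FL(M)=\lim_e \delta^{-e}[F_*^eM]$ in a normed Grothendieck group, which we complete so as to allow infinitely many summands. They computed it for invariants of finite groups and observed that the work of Bruns gives it for toric rings. In general there is a dichotomy.

\begin{theorem*}[Theorem~\ref{thm: FL} and Corollary~\ref{cor: SFR}]
Let $R$ be a complete F-finite local domain. Then
\[
\sum_{N \text{ indecomposable}} \rank(N)\,\ssplit{R}{N} \in \{0,1\}.
\]
If the sum is $1$, then $\FL(M)$ exists for every finitely generated $M$, it equals $\rank(M)\FL(R)$, and the convergence is exponentially fast. This is the case whenever $R$, or a module-finite extension domain of $R$, is strongly F-regular.
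\end{theorem*}

Strongly F-regular rings need not have FFRT (see \cite[\S 7]{TW}), and the value $0$ occurs for cones over curves of positive genus. The proof regards Frobenius as a Markov chain on indecomposable modules, as \cite{SVdB, Yao} do when there are finitely many of them. It replaces the Perron--Frobenius theorem by a renewal argument of Kendall \cite{Kendall}, to which the first theorem supplies the input.

As in \cite{ST}, we pass from lengths to surjections by linear algebra. We reduce the error in this step from quartic to linear in the number of generators $\nu(N)$, which is the optimal order and gives the second half of (1). The same method applies to Hashimoto's asymptotic surjective number \cite{Hashimoto},
\[
\asn{M}{N}=\sup_{m\geq 1}\frac{\sur_R(M^{\oplus m},N)}{m}.
\]
Smirnov and Tucker proved that this supremum is attained over a local ring and asked for an effective bound \cite[\S 2.2]{ST}.

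\begin{theorem*}[Corollary~\ref{cor: asn}]
Let $R$ be a local ring of any characteristic and $M,N$ be finitely generated $R$-modules with $N\neq 0$. Then $\asn{M}{N}$ is attained at some $m\leq \nu(N)^4$, and at some $m \leq \nu(N)^3$ if the residue field is infinite.
\end{theorem*}

Last, we show in Theorem~\ref{thm: semicontinuity} that the F-splitting and F-surjective signatures are lower semicontinuous on the spectrum of every F-finite ring. For the latter invariant this removes the equidimensionality hypothesis of \cite[\S 4.5]{ST}.

\section{Preliminaries}

All rings are commutative and Noetherian, and all modules are finitely generated. Over a local ring $(R,\m,k)$ we write $\ell(X)$ for the length of $X$ and $\nu(X)=\ell(X/\m X)$. We write $\Minh(R)$ for the set of primes $P$ with $\dim R/P=\dim R$.

\subsection{Frobenius basics}

For an F-finite local ring we put $\delta(R)=[k:k^p]p^{\dim R}$, and we write $\delta$ when $R$ is understood. Either $\delta\geq p$, or $\delta=1$ and $R$ is Artinian with perfect residue field.

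Let $R$ be any F-finite ring, and for $P\in\Min(R)$ put $d_P=[\kappa(P):\kappa(P)^p]$. By \cite[Proposition~2.3]{Kunz}, $d_P=[\kappa(\p):\kappa(\p)^p]\,p^{\dim (R/P)_\p}$ for every prime $\p\supseteq P$. Hence
\begin{equation}\label{eq: delta}
\delta(R_\p)=\max\{d_P\mid P\in\Min(R),\ P\subseteq\p\},
\end{equation}
and the maximum is attained exactly when $PR_\p\in\Minh(R_\p)$.

We fix $e_0$ such that $(\sqrt{0})^{[p^{e_0}]}=0$. For $e\geq e_0$ the nilradical kills $F_*^eM$, so
\begin{equation}\label{eq: generic}
(F_*^eM)_P\cong\kappa(P)^{\oplus d_P^e\,\ell(M_P)}\qquad\text{for all } P\in\Min(R) \text{ and } e\geq e_0.
\end{equation}

\begin{theorem}[{\cite[Proposition~3.3]{Polstra}}]\label{thm: Polstra}
Let $R$ be an F-finite ring and $Q$ be an $R$-module. There is a constant $C_Q$ such that $\ell(Q_\p/\p^{[p^e]}Q_\p)\leq C_Q\,p^{e\dim Q_\p}$ for all $e\geq 0$ and all $\p\in\Supp(Q)$.
\end{theorem}

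Multiplying by $[\kappa(\p):\kappa(\p)^p]^e$, we obtain $\nu(F_*^eQ_\p)\leq C_Q\,\delta(R_\p)^e$, and
\begin{equation}\label{eq: small}
\nu(F_*^eQ_\p)\leq C_Q\,\delta(R_\p)^ep^{-e}\qquad\text{if $Q_\p$ vanishes at every prime of $\Minh(R_\p)$.}
\end{equation}
The uniformity in $\p$ is needed only in \S\ref{sec: global}.

\subsection{Relative surjections}

The following notion is standard in relative homological algebra \cite{AS}.

\begin{definition}
Let $T$ be an $R$-module. A map $f\colon X\to Y$ is a \emph{$T$-surjection} if $\Hom_R(T,f)$ is surjective. We set
\[
\sur_T(X,N)=\sup\{n\mid\text{there is a $T$-surjection }X\to N^{\oplus n}\},
\]
and we abbreviate $\sur(X,N)=\sur_R(X,N)$ and $\spl(X,N)=\sur_N(X,N)$.
\end{definition}

A map $f\colon X\to N^{\oplus n}$ is an $N$-surjection if and only if it has a section, since lifts of the $n$ coordinate inclusions assemble to one. Thus $\spl(X,N)$ is the largest $n$ such that $N^{\oplus n}$ is a direct summand of $X$. No Krull--Schmidt property is needed for this.

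\subsection{Frobenius limits}\label{sec: FL def}

Let $R$ be a complete local ring, so that indecomposable modules have local endomorphism rings and the Krull--Schmidt theorem holds. Let $\widehat\Theta(R)$ be the Banach space of formal sums $x=\sum_Nx_N[N]$, with real coefficients indexed by the isomorphism classes of indecomposable modules, such that
\[
\|x\|=\sum_N|x_N|\,\nu(N)<\infty.
\]
This is the completion of the normed space of finite sums introduced in \cite{HS}. A module $X$ has a class $[X]=\sum_N\spl(X,N)[N]$, of norm $\nu(X)$. If $R$ is F-finite, the \emph{Frobenius limit} of $M$ is $\FL(M)=\lim_e\delta^{-e}[F_*^eM]$, when this limit exists in $\widehat\Theta(R)$.

\section{The asymptotic surjective number}

This section makes no assumption on the characteristic. Let $K$ be a field, $A\neq 0$ and $B$ be finite-dimensional vector spaces, and $H\subseteq\Hom_K(A,B)$ be a subspace. For a subspace $U\subseteq A$ write $HU=\sum_{h\in H}h(U)$, and put
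\[
w=\dim A,\qquad \mu=\min_{0\neq U\subseteq A}\frac{\dim HU}{\dim U}.
\]
We view an element of $\Mat_{m\times n}(H)$ as a map $A^{\oplus n}\to B^{\oplus m}$. It sends $U^{\oplus n}$ into $(HU)^{\oplus m}$, so
\begin{equation}\label{eq: necessary}
n\leq\mu m\qquad\text{whenever $\Mat_{m\times n}(H)$ contains an injection.}
\end{equation}
We prove two converses by counting the matrices that have a kernel. Dimension counts of this kind are familiar from the construction of semi-invariants of quivers; see \cite{BDFHMT} and the references there.

\subsection{A linear error bound}

\begin{lemma}\label{lem: linear algebra}
In the notation above:
\begin{enumerate}
\item if $L/K$ is an algebraic extension, then $\dim_L(H\otimes L)U\geq\mu\dim_LU$ for every $L$-subspace $U\subseteq A\otimes_KL$;
\item if the entries of $u\in A^{\oplus n}$ span $U$, then $\{\phi\in\Mat_{m\times n}(H)\mid\phi(u)=0\}$ has codimension $m\dim HU$.
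\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the subspace $U$ is defined over a finite extension, so we may assume that $f=[L:K]$ is finite. Identify $A\otimes L$ and $B\otimes L$ with $A^{\oplus f}$ and $B^{\oplus f}$, so that $H$ acts diagonally and $(H\otimes L)U=HU$. For a $K$-subspace $W$ of either sum, let $W_i$ consist of the $i$th coordinates of those elements of $W$ whose later coordinates vanish. Then $\dim_KW=\sum_i\dim_KW_i$ and $H(U_i)\subseteq(HU)_i$. Hence $\dim_KHU\geq\mu\dim_KU$, and we divide by $f$.

Part (2) holds because the image of $\phi\mapsto\phi(u)$ is $(HU)^{\oplus m}$.
\end{proof}

The next theorem sharpens \cite[Theorem~2.1]{ST}, where the bound is $w^4$.

\begin{theorem}\label{thm: linear}
Let $n(H)$ be the largest $n\geq 0$ such that $\Mat_{1\times n}(H)$ contains an injection $A^{\oplus n}\to B$. Then
\[
0\leq\mu-n(H)<w+2.
\]
\end{theorem}

\begin{proof}
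The first inequality is \eqref{eq: necessary}. For the second, it suffices to find an injection whenever $1\leq n\leq\mu-w-1$. For $1\leq r\leq w$, let $Y_r$ be the set of $u\in A^{\oplus n}$ whose entries span a space of dimension $r$. Each such $u$ is the product of a $w\times r$ matrix and an $r\times n$ matrix. By Lemma~\ref{lem: linear algebra}(2), the elements of $H^{\oplus n}$ that kill $u$ form a subspace of codimension at least $\mu r\geq r(w+n)+r$.

If $K$ has $q$ elements, then $|Y_r|\leq q^{r(w+n)}$. The proportion of non-injective elements of $H^{\oplus n}$ is therefore at most $\sum_{r=1}^wq^{-r}<1$.

Suppose that $K$ is infinite. Injectivity is an open condition, and the $K$-points of an affine space are dense, so it suffices to find an injection over $\overline K$. The bound on the codimension persists there by Lemma~\ref{lem: linear algebra}(1). Since $\dim Y_r\leq r(w+n)$, the variety of pairs $(u,\phi)\in Y_r\times H^{\oplus n}$ with $\phi(u)=0$ has dimension less than $\dim H^{\oplus n}$. Thus a general $\phi$ is injective.
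\end{proof}

\begin{remark}
No sublinear bound is possible. Take $B=\bigwedge^2A$ and $H=\{a\wedge-\mid a\in A\}$. No element of $H$ is injective, so $n(H)=0$. If $\dim U=r$, then $\dim HU=r(2w-r-1)/2$, so $\mu=(w-1)/2$.
\end{remark}

For $T=R$, the submodules in the next definition are those used in \cite{ST}.

\begin{definition}\label{def: G}
Let $(R,\m,k)$ be a local ring and $T,N$ be $R$-modules. A submodule $V$ is \emph{admissible} if $\m\Hom_R(T,N)\subseteq V\subsetneq\Hom_R(T,N)$; we then write $\codim V=\ell(\Hom_R(T,N)/V)$. For an $R$-module $X$ we set
\begin{align*}
\mathcal Z^X(V)&=\{\varphi\in\Hom_R(T,X)\mid h\varphi\in V\text{ for all }h\in\Hom_R(X,N)\},\\
G_V(X)&=\Hom_R(T,X)/\mathcal Z^X(V).
\end{align*}
\end{definition}

Composition with a map $X\to X'$ carries $\mathcal Z^X(V)$ into $\mathcal Z^{X'}(V)$, so $G_V$ is a covariant functor.

\begin{corollary}\label{cor: lengths}
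Let $R$ be a local ring, $T,N,X$ be $R$-modules, and suppose that $w=\nu(\Hom_R(T,N))$ is positive. Then
\[
0\leq\min_{V\text{ admissible}}\frac{\ell(G_V(X))}{\codim V}-\sur_T(X,N)<w+2.
\]
Moreover, $\sur_T(X,N)$ does not change when $R,T,N,X$ are completed.
\end{corollary}

\begin{proof}
Let $A=\Hom_R(\Hom_R(T,N),k)$ and $B=\Hom_R(\Hom_R(T,X),k)$, and let $H$ be the image of $\Hom_R(X,N)$ in $\Hom_k(A,B)$. By Nakayama's lemma, a map $X\to N^{\oplus n}$ is a $T$-surjection if and only if the induced map $A^{\oplus n}\to B$ is injective. Thus $\sur_T(X,N)=n(H)$. The triple $(A,B,H)$ is unchanged by completion, which proves the last assertion.

The map $V\mapsto U=V^\perp$ is a bijection from admissible submodules to nonzero subspaces of $A$, and $\dim U=\codim V$. The common kernel of the functionals in $HU$ is $\mathcal Z^X(V)$, so $\dim HU=\ell(G_V(X))$. Now apply Theorem~\ref{thm: linear}.
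\end{proof}

\subsection{An effective bound for attainment}

\begin{theorem}\label{thm: attained}
Suppose that $\mu>0$. There are positive integers $m\leq w^4$ and $n=\mu m$ such that $\Mat_{m\times n}(H)$ contains an injection. If $K$ is infinite, one can take $m\leq w^3$.
\end{theorem}

\begin{proof}
Write $\mu=a/b$ with integers $a\geq 1$ and $1\leq b\leq w$, and put $n=aw^2$ and $m=bw^2$. Let $L=\overline K$ if $K$ is infinite, and let $L$ be the extension of degree $w$ if $K$ is finite. It suffices to find an injection in $\Mat_{m\times n}(H\otimes L)$. In the first case this follows from the density of $K$-points. In the second, such an injection is a $K$-linear map $A\otimes_KL^n\to B\otimes_KL^m$ that belongs to $\Mat_{wm\times wn}(H)$. We may thus assume that $K$ is algebraically closed or has $q\geq 2^w>w$ elements. By Lemma~\ref{lem: linear algebra}(1) we still have $\dim HU\geq\mu\dim U$ for all $U$.

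Call $U$ \emph{tight} if equality holds. Choose a longest chain $0=U_0\subsetneq\dots\subsetneq U_s=A$ in which $U_0,\dots,U_{s-1}$ are tight. Put $A_i=U_i/U_{i-1}$ and $B_i=HU_i/HU_{i-1}$. An element $\phi\in\Mat_{m\times n}(H)$ induces maps $\phi_i\colon A_i^{\oplus n}\to B_i^{\oplus m}$, and it is injective if all of these are.

For $1\leq r\leq\dim A_i$, let $Y_{i,r}\subseteq\mathbb P(A_i^{\oplus n})$ consist of the lines spanned by vectors whose entries span an $r$-dimensional space. Put
\[
c_{i,r}=\begin{cases}nr&\text{if }r=\dim A_i,\\ nr+w^2&\text{if }r<\dim A_i.\end{cases}
\]
Let $u$ represent a point of $Y_{i,r}$, with entries spanning $U/U_{i-1}$. Since $U_{i-1}$ is tight, $\dim(HU/HU_{i-1})\geq\mu r$. If $r<\dim A_i$, then $U$ is not tight by the choice of the chain, so this dimension is at least $\mu r+1/b$. By Lemma~\ref{lem: linear algebra}(2), applied to the image of $H$ in $\Hom_K(A_i,B_i)$, the condition $\phi_i(u)=0$ has codimension at least $c_{i,r}$.

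On the other hand, a point of $Y_{i,r}$ is given by an $r$-dimensional subspace $W\subseteq A_i$ and a point of $\mathbb P(W^{\oplus n})$. The Grassmannian of such $W$ is a point if $r=\dim A_i$. In general it has dimension at most $w^2$, and at most $q^{w^2}$ points when $K$ is finite.

If $K$ is algebraically closed, it follows that $\dim Y_{i,r}<c_{i,r}$, so a general $\phi$ kills no point of any $Y_{i,r}$. If $K$ is finite, it follows that $|Y_{i,r}|<q^{c_{i,r}}/(q-1)$. There are $w$ pairs $(i,r)$, so the proportion of $\phi$ for which some $\phi_i$ has a kernel is less than $w/(q-1)\leq 1$.
\end{proof}

\begin{corollary}\label{cor: asn}
Let $(R,\m,k)$ be a local ring and $M,N$ be $R$-modules with $N\neq 0$. Then $\asn{M}{N}=\sur(M^{\oplus m},N)/m$ for some $1\leq m\leq\nu(N)^4$. If $k$ is infinite, one can take $m\leq\nu(N)^3$.
\end{corollary}

\begin{proof}
Take $A,B,H$ as in the proof of Corollary~\ref{cor: lengths}, with $T=R$ and $X=M$. There is a surjection $M^{\oplus m}\to N^{\oplus n}$ if and only if $\Mat_{m\times n}(H)$ contains an injection. Thus $\sur(M^{\oplus m},N)\leq\mu m$ for all $m$ by \eqref{eq: necessary}. Equality holds for $m=1$ if $\mu=0$, and for the $m$ given by Theorem~\ref{thm: attained} otherwise.
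\end{proof}

\section{Relative F-surjective signatures}

Throughout this section $(R,\m,k)$ is an F-finite local ring. We begin with the class of functors for which we can prove convergence.

\begin{definition}
Let $\Lambda$ be an $R$-module of finite length. A covariant functor $G$ from $R$-modules to $R$-modules is \emph{bounded by $\Lambda$} if $G\cong G_1/G_2$ for subfunctors $G_2\subseteq G_1\subseteq\Lambda\otimes_R-$.
\end{definition}

Such a functor is additive on morphisms, so it commutes with finite direct sums. It satisfies $\ell(G(X))\leq\ell(\Lambda)\nu(X)$. We assume no exactness.

\begin{proposition}\label{prop: bounded}
Let $T,N$ be $R$-modules.
\begin{enumerate}
\item There is a module $\Lambda$ of finite length that bounds $G_V$ for every admissible $V\subset\Hom_R(T,N)$. If $T=R$, one can take $\Lambda=k$.
\item Suppose that $R$ is complete and $T=N$ is indecomposable, and let $J$ be the Jacobson radical of $\End_R(N)$. Then $G_J$ is bounded by $k$, and
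\[
\ell(G_J(X))=\codim J\cdot\spl(X,N)\qquad\text{for all }X.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $x_1,\dots,x_a$ generate $T$. Evaluation at these elements embeds $\Hom_R(T,N)$ in $N^{\oplus a}$. By the Artin--Rees lemma there is $t$ such that every map $T\to N$ with image in $\m^tN$ belongs to $\m\Hom_R(T,N)$. For $T=R$ we take $a=t=1$. Put $\Lambda=(R/\m^t)^{\oplus a}$ and consider the natural transformation
\[
\operatorname{ev}\colon\Hom_R(T,X)\to\Lambda\otimes_RX,\qquad\varphi\mapsto(\varphi(x_i)\bmod\m^tX)_i.
\]
If $\operatorname{ev}(\varphi)=0$ and $h\colon X\to N$ is any map, then $h\varphi(T)\subseteq\m^tN$, so $h\varphi\in V$. Hence $\ker(\operatorname{ev})\subseteq\mathcal Z^X(V)$, and $G_V$ is a quotient of the image of $\operatorname{ev}$.

(2) The ring $\End_R(N)$ is local and module-finite over $R$. So $J$ is admissible and consists of the non-invertible endomorphisms. Fix $x\in N\setminus\m N$ and consider the natural transformation $\Hom_R(N,X)\to X/\m X$ given by evaluation at $x$. If $\varphi(x)\in\m X$, then $h\varphi(x)\in\m N$ for every $h\colon X\to N$, so $h\varphi$ is not invertible. The kernel of evaluation therefore lies in $\mathcal Z^X(J)$, and $G_J$ is bounded by $k$.

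We have $G_J(N)=\End_R(N)/J$. If $X$ is indecomposable and not isomorphic to $N$, then no composition $N\to X\to N$ is invertible, so $G_J(X)=0$. The formula follows by decomposing $X$.
\end{proof}

\subsection{Existence and uniform convergence}

The following lemma takes the place of right exactness.

\begin{lemma}\label{lem: key}
Let $G$ be bounded by $\Lambda$ and let $\theta$ be an endomorphism of an $R$-module $X$. Then
\[
\ell(\coker G(\theta))\leq\ell(\Lambda)\,\nu(\coker\theta).
\]
Consequently, if $\theta$ factors through a module $Y$, then
\[
\ell(G(X))\leq\ell(G(Y))+\ell(\Lambda)\,\nu(\coker\theta).
\]
\end{lemma}

\begin{proof}
Write $G=G_1/G_2$ with $G_1\subseteq\Lambda\otimes_R-$. The kernel and the cokernel of an endomorphism of a module of finite length have equal lengths. Since $G$ is a quotient of $G_1$, and $G_1(\theta)$ is a restriction of $\Lambda\otimes\theta$, we obtain
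\begin{align*}
\ell(\coker G(\theta))&\leq\ell(\coker G_1(\theta))=\ell(\ker G_1(\theta))\\
&\leq\ell(\ker(\Lambda\otimes\theta))=\ell(\coker(\Lambda\otimes\theta))=\ell(\Lambda\otimes_R\coker\theta).
\end{align*}
The last length is at most $\ell(\Lambda)\nu(\coker\theta)$. If $\theta$ factors through $Y$, then the image of $G(\theta)$ has length at most $\ell(G(Y))$, which gives the second assertion.
\end{proof}

\begin{lemma}\label{lem: maps}
Let $S$ be a ring, $\mathcal P$ be a nonempty set of minimal primes of $S$, and $X,Y$ be $S$-modules with $X_P\cong Y_P$ for all $P\in\mathcal P$. There are maps $\alpha\colon X\to Y$ and $\beta\colon Y\to X$ such that
\[
Q=\coker(\beta\alpha)\oplus\coker(\alpha\beta)
\]
satisfies $Q_P=0$ for all $P\in\mathcal P$.
\end{lemma}

\begin{proof}
Let $W=S\setminus\bigcup_{P\in\mathcal P}P$. Then $W^{-1}S=\prod_{P\in\mathcal P}S_P$, so $W^{-1}X\cong W^{-1}Y$. Clear the denominators of an isomorphism and of its inverse.
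\end{proof}

\begin{corollary}\label{cor: comparison}
Let $X,Y$ be $R$-modules that are isomorphic at every prime of $\Minh(R)$, and let $Q$ be given by Lemma~\ref{lem: maps} for $\mathcal P=\Minh(R)$. Then for every functor $G$ bounded by $\Lambda$ and every $e\geq 0$,
\[
|\ell(G(F_*^eX))-\ell(G(F_*^eY))|\leq\ell(\Lambda)\,\nu(F_*^eQ)\leq\ell(\Lambda)\,C_Q\,\delta^ep^{-e}.
\]
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem: key} to $F_*^e(\beta\alpha)$ and to $F_*^e(\alpha\beta)$. Since $F_*^e$ is exact, their cokernels are direct summands of $F_*^eQ$. The second inequality is \eqref{eq: small}.
\end{proof}

We can now run Monsky's telescoping argument \cite{Monsky}.

\begin{theorem}\label{thm: functors}
Let $M$ be an $R$-module. There is a constant $C$, depending only on $R$ and $M$, with the following property. For every $\Lambda$ and every functor $G$ bounded by $\Lambda$, the limit $\fsig^G(M)=\lim_e\delta^{-e}\ell(G(F_*^eM))$ exists, and
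\[
\bigl|\delta^{-e}\ell(G(F_*^eM))-\fsig^G(M)\bigr|\leq C\,\ell(\Lambda)\,p^{-e}\qquad\text{for all }e\geq 0.
\]
Moreover,
\begin{equation}\label{eq: associativity}
\fsig^G(M)=\sum_{P\in\Minh(R)}\ell(M_P)\,\fsig^G(R/P).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq: delta} and \eqref{eq: generic}, the modules $X=F_*^{e_0+1}M$ and $Y=(F_*^{e_0}M)^{\oplus\delta}$ are isomorphic at every prime of $\Minh(R)$. Let $Q$ be as in Corollary~\ref{cor: comparison} and put $u_e=\delta^{-e}\ell(G(F_*^eM))$. For $e\geq e_0$,
\[
|u_{e+1}-u_e|=\delta^{-e-1}\bigl|\ell(G(F_*^{e-e_0}X))-\ell(G(F_*^{e-e_0}Y))\bigr|\leq\ell(\Lambda)\,C_Q\,p^{e_0-e}.
\]
So $(u_e)$ converges, and
\begin{equation}\label{eq: explicit}
|u_e-\fsig^G(M)|\leq 2\,\ell(\Lambda)\,C_Q\,p^{e_0-e}\qquad\text{for }e\geq e_0.
\end{equation}
Since $0\leq u_e\leq\ell(\Lambda)C_M$ for all $e$, enlarging the constant covers $e<e_0$.

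Let $M'=\bigoplus_{P\in\Minh(R)}(R/P)^{\oplus\ell(M_P)}$. By \eqref{eq: generic}, Corollary~\ref{cor: comparison} applies to $F_*^{e_0}M$ and $F_*^{e_0}M'$. It gives $\fsig^G(M)=\fsig^G(M')$, which is \eqref{eq: associativity}.
\end{proof}

For $G=k\otimes_R-$ the limit is the Hilbert--Kunz multiplicity $\ehk(M)$, normalized by the dimension of $R$. The functors $G_V$ give our main result.

\begin{theorem}\label{thm: main}
Let $M,N,T$ be $R$-modules with $\Hom_R(T,N)\neq 0$. There is a real number $\rsig{T}{M}{N}$ such that
\[
\delta^{-e}\sur_T(F_*^eM,N)=\rsig{T}{M}{N}+O(p^{-e}).
\]
For every exact sequence $0\to M'\to M\to M''\to 0$,
\[
\rsig{T}{M}{N}\geq\rsig{T}{M'}{N}+\rsig{T}{M''}{N}.
\]
If $\delta>1$, then
\begin{equation}\label{eq: inf formula}
\rsig{T}{M}{N}=\inf_{V\text{ admissible}}\frac{\fsig^{G_V}(M)}{\codim V},
\end{equation}
and if in addition $R$ is a domain, then $\rsig{T}{M}{N}=\rank(M)\rsig{T}{R}{N}$.
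\end{theorem}

\begin{proof}
If $\delta=1$, then $F_*^eM\cong k^{\oplus\ell(M)}$ for $e\geq e_0$ by \eqref{eq: generic}, so the sequence is constant from $e_0$ on. Superadditivity holds because a direct sum of $T$-surjections is a $T$-surjection.

Suppose that $\delta>1$, and define $\rsig{T}{M}{N}$ by \eqref{eq: inf formula}. Take $\Lambda$ from Proposition~\ref{prop: bounded}(1) and $C$ from Theorem~\ref{thm: functors}; neither depends on $V$. With $w=\nu(\Hom_R(T,N))$, Corollary~\ref{cor: lengths} gives
\begin{equation}\label{eq: error}
\bigl|\delta^{-e}\sur_T(F_*^eM,N)-\rsig{T}{M}{N}\bigr|\leq C\,\ell(\Lambda)\,p^{-e}+(w+2)\,\delta^{-e}.
\end{equation}
This is $O(p^{-e})$ because $\delta\geq p$. By \eqref{eq: associativity}, each $\fsig^{G_V}$ is additive on short exact sequences, so the infimum is superadditive. Over a domain, \eqref{eq: associativity} reads $\fsig^{G_V}(M)=\rank(M)\fsig^{G_V}(R)$, and the last assertion follows.
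\end{proof}

For $N\neq 0$ we thus have $\ssurj{M}{N}=\rsig{R}{M}{N}$ and $\ssplit{M}{N}=\rsig{N}{M}{N}$. We set both equal to $\infty$ when $N=0$. In these two cases the convergence is uniform in the target.

\begin{theorem}\label{thm: uniform}
Let $M$ be an $R$-module. There is a constant $C'$ such that for every $R$-module $N\neq 0$ and every $e\geq 0$,
\begin{align*}
\bigl|\delta^{-e}\spl(F_*^eM,N)-\ssplit{M}{N}\bigr|&\leq C'p^{-e},\\
\bigl|\delta^{-e}\sur(F_*^eM,N)-\ssurj{M}{N}\bigr|&\leq C'(p^{-e}+\delta^{-e/2}).
\end{align*}
In particular, both errors are $O(p^{-e})$ uniformly in $N$ when $\dim R\geq 2$.
\end{theorem}

\begin{proof}
If $\delta=1$, both sequences are bounded by $\ell(M)$ and are constant for $e\geq e_0$. So assume that $\delta>1$. Completion preserves F-finiteness and $\delta$, and it commutes with $F_*^e$. By Corollary~\ref{cor: lengths} we may therefore assume that $R$ is complete. Let $C$ be the constant of Theorem~\ref{thm: functors}.

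Write $N=\bigoplus_iN_i^{\oplus n_i}$, where the $N_i$ are pairwise non-isomorphic indecomposable modules and $n_i\geq 1$. Then $\spl(X,N)=\lfloor\min_i\spl(X,N_i)/n_i\rfloor$ for every $X$. By Proposition~\ref{prop: bounded}(2), each sequence $\delta^{-e}\spl(F_*^eM,N_i)$ is within $Cp^{-e}$ of its limit. Hence $\ssplit{M}{N}=\min_i\ssplit{M}{N_i}/n_i$, and
\begin{equation}\label{eq: split error}
\bigl|\delta^{-e}\spl(F_*^eM,N)-\ssplit{M}{N}\bigr|\leq Cp^{-e}+\delta^{-e}.
\end{equation}

For surjections, put $w=\nu(N)$. If $w\leq\delta^{e/2}$, then \eqref{eq: error} with $\Lambda=k$ bounds the error by $Cp^{-e}+3\delta^{-e/2}$. Suppose that $w>\delta^{e/2}$. Since $\sur(X,N)\leq\nu(X)/w$ for every $X$, the whole sequence and its limit lie in $[0,C_M/w]$. The error is then at most $C_M\delta^{-e/2}$.
\end{proof}

\begin{remark}
In \cite{Yao} the denominator of $(\star)$ is formed with $\dim M$ in place of $\dim R$. That limit exists as well. If $\operatorname{Ann}(M)N\neq 0$, then the numerator is zero, and otherwise we apply Theorem~\ref{thm: main} over $R/\operatorname{Ann}(M)$.
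\end{remark}

\subsection{Positivity}

For $c\in R$, let $F_*^ec$ be the endomorphism of $F_*^eR$ obtained by applying $F_*^e$ to multiplication by $c$. Let $\tau_c(T,N)\subseteq\Hom_R(T,N)$ be the submodule consisting of all finite sums of compositions
\[
T\longrightarrow F_*^eR\xrightarrow{F_*^ec}F_*^eR\longrightarrow N,\qquad e\geq 0.
\]
By Definition~\ref{def: G}, for an admissible $V$ we have $G_V(F_*^ec)=0$ if and only if $V$ contains all such compositions with the given $e$.

The next lemma is well known. We use it in the way Polstra and Tucker \cite{PT} use such elements to prove the positivity of F-signature.

\begin{lemma}\label{lem: c}
Suppose that $R$ is a domain. There is $0\neq c_0\in R$ such that, for every $e\geq 0$, multiplication by $c_0$ on $R^{\oplus\delta^e}$ factors through $F_*^eR$.
\end{lemma}

\begin{proof}
Identify $F_*^eR$ with $R^{1/p^e}$. Choose $R$-linearly independent elements $b_1,\dots,b_\delta$ of $R^{1/p}$ and $0\neq c\in R$ with $cR^{1/p}\subseteq\bigoplus_iRb_i$. Taking roots gives
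\[
c^{1/p^e}R^{1/p^{e+1}}\subseteq\bigoplus_iR^{1/p^e}b_i^{1/p^e}.
\]
Put $L_0=R$ and $L_{e+1}=\bigoplus_iL_eb_i^{1/p^e}$. By induction, $L_e$ is a free $R$-submodule of $R^{1/p^e}$ of rank $\delta^e$ that contains $c^{t_e}R^{1/p^e}$, where $t_e=\sum_{0\leq j<e}p^{-j}\leq 2$. So $c_0=c^2$ multiplies $R^{1/p^e}$ into $L_e$, and $L_e\subseteq R^{1/p^e}\xrightarrow{c_0}L_e$ is the required factorization.
\end{proof}

\begin{theorem}\label{thm: positivity}
Suppose that $R$ is a domain with $\delta>1$, and let $c_0$ be as in Lemma~\ref{lem: c}. For $R$-modules $T,N$ with $\Hom_R(T,N)\neq 0$, the following are equivalent:
\begin{enumerate}
\item $\rsig{T}{R}{N}>0$;
\item $\tau_c(T,N)=\Hom_R(T,N)$ for every $c\neq 0$;
\item $\tau_{c_0}(T,N)=\Hom_R(T,N)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that (2) fails for some $c$. By Nakayama's lemma, $V=\tau_c(T,N)+\m\Hom_R(T,N)$ is admissible, and $G_V(F_*^ec)=0$ for all $e$. If $\Lambda$ bounds $G_V$, then Lemma~\ref{lem: key} gives $\ell(G_V(F_*^eR))\leq\ell(\Lambda)\nu(F_*^e(R/cR))$. So $\fsig^{G_V}(R)=0$ by \eqref{eq: small}, and (1) fails by \eqref{eq: inf formula}. Thus (1) implies (2), which implies (3).

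Assume (3). For any $e,f\geq 0$, Lemma~\ref{lem: c} shows that $G_V(F_*^ec_0)^{\oplus\delta^f}$ factors through $G_V(F_*^{e+f}R)$. Taking lengths and letting $f\to\infty$, we find
\[
\fsig^{G_V}(R)\geq\delta^{-e}\,\ell(\im G_V(F_*^ec_0)).
\]
The module $\Hom_R(T,N)$ is generated by finitely many of the compositions that define $\tau_{c_0}(T,N)$, say by those with $e\leq e_1$. Every admissible $V$ omits one of them, so $\fsig^{G_V}(R)\geq\delta^{-e_1}$. By \eqref{eq: inf formula}, $\rsig{T}{R}{N}\geq\delta^{-e_1}/\nu(\Hom_R(T,N))>0$.
\end{proof}

\begin{remark}
For $T=N=R$, condition (2) is strong F-regularity, and we recover the theorem of \cite{AL} for domains. If $T=N$ has a local endomorphism ring, the theorem says that $\ssplit{R}{N}>0$ if and only if the identity of $N$ factors through $F_*^ec_0$ for a single $e$.
\end{remark}

\section{Applications}

\subsection{Existence of Frobenius limits}

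In this subsection $R$ is a complete F-finite local ring. For an indecomposable module $N$ we abbreviate $\sigma_N(M)=\ssplit{M}{N}$, and sums over $N$ run over isomorphism classes of indecomposable modules. By Proposition~\ref{prop: bounded}(2) and \eqref{eq: associativity},
\begin{equation}\label{eq: sigma}
\sigma_N(M)=\sum_{P\in\Minh(R)}\ell(M_P)\,\sigma_N(R/P).
\end{equation}
Following Yao \cite{Yao}, we call $N$ an \emph{F-contributor} of $R$ if $\sigma_N(R)>0$.

\begin{theorem}\label{thm: FL}
Let $R$ be a complete F-finite local domain.
\begin{enumerate}
\item If $R$ has no F-contributor, then no module of positive rank has a Frobenius limit.
\item If $R$ has an F-contributor, then $\sum_N\sigma_N(R)[N]$ belongs to $\widehat\Theta(R)$, and there is $0<\rho<1$ such that, for every $R$-module $M$,
\[
\Bigl\|\delta^{-e}[F_*^eM]-\rank(M)\sum_N\sigma_N(R)[N]\Bigr\|=O(\rho^e).
\]
In particular, $\sum_N\rank(N)\sigma_N(R)=1$.
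\end{enumerate}
\end{theorem}

The decomposition \eqref{eq: last exit} below is the last-exit decomposition of a Markov chain, written for modules. The argument with power series is that of Kendall's renewal theorem \cite{Kendall}.

\begin{proof}
By \eqref{eq: sigma}, $\sigma_N(M)=\rank(M)\sigma_N(R)$. In case (1), every coordinate of $\delta^{-e}[F_*^eM]$ therefore tends to zero, while its norm is at least $\rank(M)$.

For (2), fix an F-contributor $E$. It is a summand of some $F_*^eR$, so $r=\rank(E)$ is positive. For a module $X$, define $X^\circ$ by $X\cong X^\circ\oplus E^{\oplus\spl(X,E)}$; this operation commutes with direct sums. Put
\[
B_0=E,\quad B_{e+1}=(F_*B_e)^\circ,\qquad M_0=M^\circ,\quad M_{e+1}=(F_*M_e)^\circ,
\]
and $a_e(M)=\spl(F_*^eM,E)$. Then
\begin{equation}\label{eq: last exit}
F_*^eM\cong M_e\oplus\bigoplus_{j=0}^eB_{e-j}^{\oplus a_j(M)}.
\end{equation}
Indeed, this is clear for $e=0$. To pass from $e$ to $e+1$, apply $(F_*-)^\circ$ to both sides and add back $a_{e+1}(M)$ copies of $E$. Note that $M_e=0$ for all $e$ when $M=E$.

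If a sequence satisfies $x_e=x+O(p^{-e})$, then $(1-z)\sum_ex_ez^e$ extends holomorphically to $|z|<p$ and takes the value $x$ at $z=1$. By Theorems~\ref{thm: functors} and \ref{thm: main}, the functions
\[
\alpha_M(z)=(1-z)\sum_e\frac{a_e(M)}{\delta^e}z^e,\qquad\eta_M(z)=(1-z)\sum_e\frac{\nu(F_*^eM)}{\delta^e}z^e
\]
are thus holomorphic for $|z|<p$, and
\begin{equation}\label{eq: values}
\alpha_M(1)=\rank(M)\,\sigma_E(R),\qquad\eta_M(1)=\rank(M)\ehk(R).
\end{equation}
Since $B_e$ and $M_e$ are summands of $F_*^eE$ and $F_*^eM$, the series
\[
\beta(z)=\sum_e\frac{\rank(B_e)}{\delta^e}z^e,\qquad\gamma(z)=\sum_e\frac{\nu(B_e)}{\delta^e}z^e,\qquad\varepsilon_M(z)=\sum_e\frac{\nu(M_e)}{\delta^e}z^e
\]
have bounded coefficients. Taking ranks in \eqref{eq: last exit} for $M=E$, and numbers of generators for arbitrary $M$, we obtain
\begin{equation}\label{eq: renewal}
\alpha_E(z)\beta(z)=r,\qquad\eta_M(z)=(1-z)\varepsilon_M(z)+\alpha_M(z)\gamma(z)\qquad\text{for }|z|<1.
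\end{equation}

The coefficients of $\beta$ are nonnegative, so for $|z|<1$ we have
\[
|\beta(z)|\leq\lim_{t\to1^-}\beta(t)=r/\alpha_E(1).
\]
Hence $|\alpha_E(z)|\geq\alpha_E(1)>0$ on the open unit disc, and by continuity on the closed one. Choose $1<\lambda<p$ such that $\alpha_E$ has no zero in $|z|<\lambda$. By \eqref{eq: renewal} for $M=E$, the function $\gamma=\eta_E/\alpha_E$ extends holomorphically to this disc, and $\gamma(1)=\ehk(R)/\sigma_E(R)$. By \eqref{eq: values}, the function $\eta_M-\alpha_M\gamma$ vanishes at $z=1$. Therefore $\varepsilon_M$ also extends holomorphically to $|z|<\lambda$.

Fix $1/\lambda<\rho_0<\rho<1$; these numbers do not depend on $M$. We have shown that the three sequences $\delta^{-e}\nu(B_e)$, $\delta^{-e}\nu(M_e)$, and $\delta^{-e}a_e(M)-\sigma_E(M)$ are $O(\rho_0^e)$. Thus $y=\sum_i\delta^{-i}[B_i]$ converges in $\widehat\Theta(R)$, and \eqref{eq: last exit} gives
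\begin{multline*}
\bigl\|\delta^{-e}[F_*^eM]-\sigma_E(M)\,y\bigr\|\\
\leq\frac{\nu(M_e)}{\delta^e}+\sum_{j=0}^e\Bigl|\frac{a_j(M)}{\delta^j}-\sigma_E(M)\Bigr|\frac{\nu(B_{e-j})}{\delta^{e-j}}+\sigma_E(M)\sum_{i>e}\frac{\nu(B_i)}{\delta^i}.
\end{multline*}
The right side is $O((e+1)\rho_0^e)$, hence $O(\rho^e)$. Coordinates are continuous on $\widehat\Theta(R)$, so the limit $\sigma_E(M)y$ equals $\sum_N\sigma_N(M)[N]$. Rank is continuous as well, because $\rank(N)\leq\nu(N)$. Taking ranks for $M=R$ proves the last assertion.
\end{proof}

\begin{corollary}\label{cor: SFR}
Let $R$ be a complete F-finite local domain that has a strongly F-regular module-finite extension domain $S$. Then $R$ has an F-contributor, so every $R$-module has a Frobenius limit.
\end{corollary}

\begin{proof}
The ring $S$ is local, $\delta(S)=\delta(R)$, and $\fsig(S)>0$ by \cite{AL}. Let $E$ be an indecomposable $R$-module summand of $S$. Each $S$-free summand of rank one of $F_*^eS$ supplies a copy of $E$. Hence $\rank_R(S)\,\sigma_E(R)=\sigma_E(S)\geq\fsig(S)>0$.
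\end{proof}

\begin{corollary}
Let $R$ be any complete F-finite local ring and $M$ be an $R$-module. Then $\FL(M)$ exists if and only if $R/P$ has an F-contributor for every $P\in\Minh(R)\cap\Supp(M)$.
\end{corollary}

\begin{proof}
Let $\mathcal C$ be the set of $P\in\Minh(R)$ such that $R/P$ has an F-contributor. The vectors $x_e=\delta^{-e}[F_*^eM]$ have nonnegative coordinates and converge coordinatewise to $x=\sum_N\sigma_N(M)[N]$. Since $\delta(R/P)=\delta$ for $P\in\Minh(R)$, Theorem~\ref{thm: FL}, \eqref{eq: sigma}, and \eqref{eq: associativity} give
\[
\|x\|=\sum_{P\in\mathcal C}\ell(M_P)\ehk(R/P),\qquad\lim_e\|x_e\|=\sum_{P\in\Minh(R)}\ell(M_P)\ehk(R/P).
\]
By Scheff\'e's lemma, $x_e$ converges in norm if and only if these two numbers agree. The assertion follows because $\ehk(R/P)\geq 1$.
\end{proof}

The next corollary extends the formula for $\ssurj{M}{N}$ obtained under the FFRT hypothesis in \cite[\S 4.3]{ST}. The sums may now be infinite, so it does not imply rationality.

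\begin{corollary}
Let $R$ be a complete F-finite local domain with an F-contributor. Let $\chi$ be a real function on isomorphism classes of modules that is additive on direct sums and satisfies $|\chi|\leq C\nu$ for some constant $C$. Then
\[
\lim_{e\to\infty}\delta^{-e}\chi(F_*^eM)=\rank(M)\sum_N\sigma_N(R)\,\chi(N).
\]
In particular, $\ehk(I)=\sum_N\sigma_N(R)\,\ell(N/IN)$ for every $\m$-primary ideal $I$. If $\delta>1$ and $\Hom_R(T,L)\neq 0$, then
\[
\rsig{T}{R}{L}=\inf_V\frac{1}{\codim V}\sum_N\sigma_N(R)\,\ell(G_V(N)),
\]
where $V$ runs over the admissible submodules of $\Hom_R(T,L)$.
\end{corollary}

\begin{proof}
The function $\chi$ extends to a continuous linear functional on $\widehat\Theta(R)$, so Theorem~\ref{thm: FL} applies. For the special cases, take $\chi(X)=\ell(X/IX)$, or take $\chi(X)=\ell(G_V(X))$ and use \eqref{eq: inf formula}.
\end{proof}

\begin{example}
The first case of Theorem~\ref{thm: FL} does occur; compare the discussion of elliptic cones in \cite{SVdB}. Let $Y$ be a smooth projective curve of genus $g\geq 1$ over an algebraically closed field, and let $\mathcal L$ be a line bundle of degree at least $2g+1$. Write $\Gamma_*(\mathcal E)=\bigoplus_nH^0(Y,\mathcal E\otimes\mathcal L^n)$, and let $R$ be the completion of $S=\Gamma_*(\mathcal O_Y)$. For $q=p^e$ we have $F_*^eS\cong\bigoplus_{i=0}^{q-1}\Gamma_*(F_*^e\mathcal L^i)$.

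On a curve of positive genus, $F_*$ preserves semistability \cite{Sun}. So $F_*^e\mathcal L^i$ is semistable of rank $q$, and all of its summands have slope
\[
\bigl(i\deg\mathcal L+(q-1)(g-1)\bigr)/q.
\]
For $0\leq i<q$, these slopes are distinct modulo $\deg\mathcal L$. An indecomposable graded $S$-module remains indecomposable after completion, and its completion determines it up to a shift \cite[Chapter~15]{Yoshino}. Hence a given indecomposable $R$-module arises from at most one $i$, and it occurs at most $q$ times in $F_*^eR$. Since $\delta^e=q^2$, the ring $R$ has no F-contributor.
\end{example}

\subsection{Global properties}\label{sec: global}

For $M=N=R$ the following theorem is due to Polstra \cite{Polstra}. For the F-surjective signature it was proved in \cite{ST} when $\Supp(M)$ is locally equidimensional.

\begin{theorem}\label{thm: semicontinuity}
Let $R$ be an F-finite ring and $M,N$ be $R$-modules. Then the functions
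\[
\p\mapsto\ssplit{M_\p}{N_\p}\qquad\text{and}\qquad\p\mapsto\ssurj{M_\p}{N_\p}
\]
are lower semicontinuous on $\Spec(R)$, and the sequences defining them converge uniformly on $\Supp(N)$.
\end{theorem}

\begin{proof}
Let $b_e(\p)$ denote $\spl(F_*^eM_\p,N_\p)$ in the first case and $\sur(F_*^eM_\p,N_\p)$ in the second, and put $f_e(\p)=\delta(R_\p)^{-e}b_e(\p)$. Surjections and split surjections spread out, so $b_e(\q)\geq b_e(\p)$ for all $\q$ near $\p$. By \eqref{eq: delta}, $\delta(R_\q)\leq\delta(R_\p)$ for all $\q$ near $\p$. Hence each $f_e$ is lower semicontinuous. Outside $\Supp(N)$ all the $f_e$ and their limit equal $\infty$, so it remains to prove uniform convergence on $\Supp(N)$.

The function $\delta(R_\p)$ takes finitely many values, so we may restrict to the primes where it has a given value $\delta$. If $\delta=1$, then $f_e(\p)$ is constant for $e\geq e_0$. Suppose that $\delta>1$. By \eqref{eq: generic}, we may apply Lemma~\ref{lem: maps} over $R$ to
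\[
X=F_*^{e_0+1}M,\qquad Y=(F_*^{e_0}M)^{\oplus\delta},\qquad\mathcal P=\{P\in\Min(R)\mid d_P=\delta\}.
\]
For each $\p$ under consideration, the resulting module $Q$ vanishes at the primes of $\Minh(R_\p)$. The same two maps can therefore be used in the proof of Theorem~\ref{thm: functors} over $R_\p$ and over its completion. By \eqref{eq: small}, the constant $C_Q$ in \eqref{eq: explicit} is independent of $\p$. So for $e\geq e_0$, the estimates \eqref{eq: split error} and \eqref{eq: error}, the latter with $T=R_\p$ and $\Lambda=\kappa(\p)$, hold with $C=2C_Qp^{e_0}$. Since $\nu(N_\p)$ is bounded, the convergence is uniform.
\end{proof}

\begin{corollary}
Let $R$ be an F-finite domain, $\delta=\rank(F_*R)$, and $M,N$ be $R$-modules with $N\neq 0$. Then
\[
\lim_{e\to\infty}\delta^{-e}\spl(F_*^eM,N)=\min_{\p\in\Spec(R)}\ssplit{M_\p}{N_\p}.
\]
\end{corollary}

\begin{proof}
By \eqref{eq: delta}, $\delta(R_\p)=\delta$ for all $\p$, so $\dim R\leq\log_p\delta$. If $\delta=1$, then $R$ is a field and there is nothing to prove. Suppose that $\delta>1$. Baidya's theorem on splitting capacities \cite[Theorem~0.5]{Baidya} gives, for every module $X$,
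\[
\inf_\p\spl(X_\p,N_\p)-\dim R\leq\spl(X,N)\leq\inf_\p\spl(X_\p,N_\p).
\]
Take $X=F_*^eM$ and divide by $\delta^e$. The uniform convergence in Theorem~\ref{thm: semicontinuity} lets us exchange the limit and the infimum. The infimum is attained because the function is lower semicontinuous and $\Spec(R)$ is quasi-compact.
\end{proof}

\end{document}
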